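# Complex Horseshoes from a Single Contraction

Claude

*Autonomous unpublished manuscript*

This note gives a short proof of Oberste-Vorth's theorem that a complex horseshoe of degree $d$ is conjugate to the full shift on $d$ symbols. One application of the contraction principle, to orbits of arbitrary length, serves for all three principal results of his thesis:

1. Itineraries identify the invariant set of a horseshoe with the full shift, and its stable and unstable sets with products of a Cantor set and a disc.
2. Horseshoes can be recognized by trapping fields of cones, or by counting components.
3. A transverse homoclinic point produces horseshoes of every degree.

## Introduction

Smale's horseshoe [S], in the form given to it by Moser [Mo], was carried over to two complex variables by Oberste-Vorth [O]. The complex definition involves no estimates on derivatives, and yet it forces the dynamics to be a shift [O, Theorem 3.1]. The thesis proves this by comparing the horseshoe with a polynomial-like mapping. The comparison uses cone fields, extension of surface homeomorphisms, Cerf's fibration theorem and end compactifications.

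The most direct later treatment that I know is that of crossed mappings by Hubbard and Oberste-Vorth [HO, §3]. There one counts intersections of curves to show that crossed mappings compose, and shrinks nested discs by adding moduli of annuli. Stable and unstable discs are then obtained as limits and intersected. Ishii and Smillie [IS] place such results in a general theory of shadowing.

The proof below composes no crossed mappings, iterates no curves and uses no cones. Each branch of the relation $F(x,y)=(x',y')$ is solved for $(x,y')$ in terms of $(x',y)$. The solution maps the bidisc strictly into itself, so it is a contraction. An orbit with a given itinerary is then the fixed point of a contraction on sequences.

The ingredients are not new.

- The "cross form" of a mapping, and the fixed point in a space of sequences, are due to Shilnikov [Sh], who needed estimates in the real setting.
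- Analytic cross forms are the pinning coordinates of Rugh [R]; see also [BPS].
- For the Hénon family, fixed point arguments on sequences appear in Sterling and Meiss [SM] and Mummert [Mu].
- The proper mapping $P$ below occurs in Bedford and Smillie's definition of a crossed mapping [BS].
- Lemma 1.4 is the bidisc case of the argument of Earle and Hamilton [EH].

What is contributed here is the observation that a count of preimages (Lemma 1.3) puts every complex horseshoe into Shilnikov's setting with nothing to estimate, together with the limiting argument of Section 4.

Section 1 gives the definitions and the cross form.

Section 2 proves the main theorem, which is Theorems 3.1 and 3.2 of [O]. The proof is complete at the end of that section. The auxiliary comparison theorem [O, Theorem 3.4] is neither needed nor reproved.

Section 3 deduces the criteria for horseshoes [O, Theorem 2.6], with one small correction.

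Section 4 proves the theorem on homoclinic points [O, Theorem 4.1] by Rouché's theorem, without cones or the inclination lemma.

## 1. Complex Horseshoes in Cross Form

Let $D$ be the open unit disc. An *embedded bidisc* is a set $B=\varphi(D^2)$, where $\varphi:\overline D^2\to\mathbb C^2$ is an embedding, analytic on $D^2$. Its center is $\varphi(0,0)$. We use $\varphi$ to identify $\overline B$ with $\overline D^2$.

Let $F,F^{-1}:\overline B\to\mathbb C^2$ be continuous, injective, analytic on $B$, and inverse to each other wherever the compositions are defined. Set
$$W=\{z\in B\mid F(z)\in B\},\qquad \widehat W=\{z\in\overline B\mid F(z)\in\overline B\}.$$
For $z\in\widehat W$ write $z=(x,y)$ and $F(z)=(x',y')$, and regroup these four coordinates as
$$P(z)=(x',y),\qquad Q(z)=(x,y').$$

**Definition 1.1.** $F$ is *quasi-Hénon-like* if $|x|<1$ and $|y'|<1$ on $\widehat W$.

This is the horizontal case of [O, Definition 2.2]. The vertical case reduces to it on exchanging the two coordinates.

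Since $\widehat W$ is compact, there is $r\in(0,1)$ with
$$Q(\widehat W)\subset rD^2.\tag{1.1}$$
Hence a point of $\widehat W$ belongs to $W$ exactly when $P(z)\in D^2$, and so $P:W\to D^2$ is proper. In particular, for each $y\in D$, the function $x\mapsto x'$ is a proper analytic mapping from $\{x\mid (x,y)\in W\}$ to $D$. We say that $F$ has *degree* $d$ if these mappings have degree $d$. Throughout, $d\ge2$.

**Definition 1.2.** A quasi-Hénon-like mapping of degree $d$ is a *complex horseshoe* if, for every $n\ge1$, the coordinate projections
$$\pi_1:\bigcap_{m=0}^nF^{m}(B)\to D,\qquad \pi_2:\bigcap_{m=0}^nF^{-m}(B)\to D$$
are trivial fibrations whose fibers consist of $d^n$ disjoint discs.

The case $n=1$ shows that, for a horseshoe, $W$ has $d$ components. The main theorem uses nothing more from this definition.

**Lemma 1.3.** *If $F$ is quasi-Hénon-like of degree $d$, then $W$ has at most $d$ components. If it has exactly $d$, then $P$ maps each of them isomorphically onto $D^2$.*

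*Proof.* The function $x\mapsto x'$ is nowhere locally constant, so $P$ is open by Hurwitz's theorem. On each component of $W$ it is open and proper, hence onto $D^2$. But no point has more than $d$ preimages. So there are at most $d$ components, and if there are $d$, then $P$ is bijective on each. An analytic bijection has an analytic inverse. **QED**

Suppose now that $W$ has $d$ components $W_1,\dots,W_d$, and define the analytic mappings
$$G_i=Q\circ(P|_{W_i})^{-1}:D^2\to rD^2.$$
The pairs $P(z)$ and $Q(z)$ together list the coordinates of $z$ and $F(z)$. So for any $x,y,x',y'\in D$,
$$(x,y)\in W_i\ \text{ and }\ F(x,y)=(x',y')\quad\Longleftrightarrow\quad (x,y')=G_i(x',y).\tag{1.2}$$

Let $\rho$ be the distance on $D^2$ given by the larger of the Poincaré distances in the two coordinates.

**Lemma 1.4.** *For all $z,w\in D^2$, $\ \rho(G_i(z),G_i(w))\le r\,\rho(z,w)$.*

*Proof.* An analytic $g:D^2\to D^2$ does not increase $\rho$. Indeed, composing with automorphisms of the factors, we may assume that $z=g(z)=0$ and $w\neq0$. Then apply Schwarz's lemma to each coordinate of $t\mapsto g\bigl(tw/\max(|w_1|,|w_2|)\bigr)$.

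Take $g=G_i/r$. Multiplication by $r$ multiplies Poincaré lengths by at most $r$, because $r/(1-r^2|t|^2)\le r/(1-|t|^2)$. **QED**

## 2. The Conjugacy to the Shift

Let $K_+$ and $K_-$ be the sets of points of $B$ whose forward and backward orbits, respectively, remain in $B$. Let $K=K_+\cap K_-$ and $A=\{1,\dots,d\}$. The *itinerary* $(s_j)$ of a point $z$ is defined by $F^j(z)\in W_{s_j}$. Spaces of sequences carry the product topology.

**Theorem 2.1.** *Let $F$ be a complex horseshoe of degree $d$. Then the itinerary is a homeomorphism $K\to A^{\mathbb Z}$ conjugating $F$ to the full shift. Moreover, the mappings*
$$\begin{aligned}K_+&\to A^{\{j\ge0\}}\times D,&\quad (x,y)&\mapsto\bigl((s_j)_{j\ge0},\,y\bigr),\\ K_-&\to D\times A^{\{j<0\}},&\quad (x,y)&\mapsto\bigl(x,\,(s_j)_{j<0}\bigr)\end{aligned}$$
*are homeomorphisms. On these one-sided itineraries $F$ and $F^{-1}$, respectively, act as the one-sided shifts, and the inclusions $K\subset K_\pm$ induce the canonical projections.*

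The three homeomorphisms are cases of one statement. Let $-\infty\le a<b\le\infty$, with $a$ and $b$ integers when finite. An *orbit from $a$ to $b$* is a sequence $z_j=(x_j,y_j)\in B$, indexed by the integers $a\le j\le b$, with $F(z_j)=z_{j+1}$ for $a\le j<b$. Its *data* are:

- the symbols $s_j\in A$ with $z_j\in W_{s_j}$, for $a\le j<b$;
- the coordinate $y_a\in D$, if $a$ is finite;
- the coordinate $x_b\in D$, if $b$ is finite.

**Theorem 2.2.** *Let $F$ be quasi-Hénon-like of degree $d$, and suppose that $W$ has $d$ components. Then every choice of data belongs to exactly one orbit from $a$ to $b$, and this correspondence is a homeomorphism.*

*Proof.* Fix the data, and group the remaining coordinates into the pairs $w_j=(x_j,y_{j+1})$, $a\le j<b$. By (1.2), they form an orbit with these data if and only if
$$w_j=G_{s_j}(x_{j+1},y_j)\qquad(a\le j<b).\tag{2.1}$$

Let $X$ be the set of sequences $w=(w_j)$ in $r\overline D^2$, with the bounded complete metric $\sup_j\rho(w_j,\tilde w_j)$. Every solution of (2.1) lies in $X$, and the right side of (2.1) defines a mapping $T:X\to X$. Each argument $x_{j+1}$ or $y_j$ is either a coordinate of $w$ or one of the fixed data. By Lemma 1.4, $T$ contracts distances by the factor $r$. It therefore has exactly one fixed point.

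Each entry of $T^n(0)$ involves only finitely many symbols and is continuous in the prescribed coordinates, so it depends continuously on the data. It lies within $r^n\operatorname{diam}X$ of the corresponding entry of the fixed point. The latter is thus a uniform limit of continuous functions of the data. Conversely, the data depend continuously on the orbit, because the $W_i$ are open and disjoint. **QED**

*Proof of Theorem 2.1.* Sending a point to its orbit identifies $K$, $K_+$ and $K_-$ homeomorphically with the spaces of orbits for
$$(a,b)=(-\infty,\infty),\qquad(0,\infty),\qquad(-\infty,0).$$
Theorem 2.2 gives the three homeomorphisms. The assertions about shifts and projections hold by the definition of the itinerary. **QED**

## 3. Recognizing Complex Horseshoes

A continuous field of cones $\mathcal C_z\subset T_zB$ is *$F$-trapping* if $d_zF(\mathcal C_z)\subset\mathcal C_{F(z)}$ whenever $z$ and $F(z)$ lie in $B$.

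**Theorem 3.1.** *For a quasi-Hénon-like mapping $F$ of degree $d$, these conditions are equivalent:*

1. *$F$ is a complex horseshoe.*
2. *For some positive continuous functions $\alpha,\beta$ on $B$, the cones $\{(\xi,\eta):|\eta|<\alpha(z)|\xi|\}$ are $F$-trapping and the cones $\{(\xi,\eta):|\xi|<\beta(z)|\eta|\}$ are $F^{-1}$-trapping.*
3. *$W=B\cap F^{-1}(B)$, or equivalently its image $B\cap F(B)$, has $d$ components.*

*Proof.* We have seen that (1) implies (3).

(3) ⇒ (1). Apply Theorem 2.2 with $(a,b)=(0,n)$. The two sets in Definition 1.2 consist of the last points and the first points of these orbits. Each is thereby identified with $A^n\times D^2$, and the two projections become the coordinates $x_n$ and $y_0$ of $D^2$.

(3) ⇒ (2). Let $d_zF(\xi,\eta)=(\xi',\eta')$, and let $\|\cdot\|$ denote Poincaré length at the appropriate point. Differentiating (1.2) and using Lemma 1.4 gives
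$$\max(\|\xi\|,\|\eta'\|)\le r\max(\|\xi'\|,\|\eta\|).$$
If $\|\eta\|<\|\xi\|$, the maximum on the right must be $\|\xi'\|>0$, and so $\|\eta'\|<\|\xi'\|$. Symmetrically, $\|\xi'\|<\|\eta'\|$ implies $\|\xi\|<\|\eta\|$. Take $\alpha=1/\beta=(1-|y|^2)/(1-|x|^2)$.

(2) ⇒ (3). The vector $(1,0)$ lies in the first cone, hence so does its image. Thus $\partial x'/\partial x$, which is the Jacobian of $P$, does not vanish on $W$. Being proper, $P$ is a $d$-sheeted covering of the simply connected $D^2$. **QED**

From here on we use *Rouché's theorem* in the following form (see [C]). Let $E$ be an analytic mapping into $\mathbb C^2$, defined near a closed ball in $\mathbb C^2$ and vanishing in that ball only at its center. Then every analytic mapping sufficiently close to $E$ on the ball has a zero inside it. It has exactly one if the zero of $E$ is *simple*, that is, if $dE$ is invertible there.

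**Remarks.** (1) In [O], condition (3) is written with closed bidiscs: $\widehat W$ has $d$ components. This also implies that $F$ is a horseshoe. Indeed, for fixed $(x',y)\in\overline D^2$, the mapping
$$(x,y')\mapsto F(\varphi(x,y))-\varphi(x',y')$$
is analytic on $D^2$ (as a uniform limit, when the parameter lies on the boundary). Its zero set is compact by (1.1), hence finite. By Rouché's theorem each zero persists when $(x',y)$ moves slightly into $D^2$. So $W$ is dense in $\widehat W$ and has at least $d$ components. By Lemma 1.3 it has exactly $d$.

(2) The closed condition is not necessary, which is why (3) is stated with open bidiscs. Take $F(x,y)=(x^2+10-y,\,x)$ on $|x|,|y|\le5$. On $\widehat W$ we have $x^2=x'+y-10$, so $|y'|=|x|\le\sqrt{20}<5$. The quantity $x'+y-10$ does not vanish for $|x'|,|y|<5$, so $W$ has two components and $F$ is a horseshoe of degree 2. Their closures meet at $(0,5)$, so $\widehat W$ is connected.

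## 4. Horseshoes from Homoclinic Points

The definitions of a homoclinic point and of a horseshoe both use the inverse mapping, so in this section $F$ is an analytic automorphism of $\mathbb C^2$. Let $p$ be a saddle of period $k$ whose stable and unstable manifolds meet transversally at a point $q\ne p$.

**Theorem 4.1.** *For each $d\ge2$, some iterate $F^{kN}$, $N\ge1$, is a complex horseshoe of degree $d$ on an embedded bidisc centered at $p$.*

Replacing $F$ by $F^k$ and translating, assume that $p=0$ is fixed, with eigenvalues $0<|\mu|<1<|\lambda|$. We use the standard consequence of the stable manifold theorem and Koenigs linearization (see [MNTU]): the unstable and stable manifolds are the images of injective analytic immersions $\psi_u,\psi_s:\mathbb C\to\mathbb C^2$ with
$$\psi_u(0)=\psi_s(0)=0,\qquad F(\psi_u(x))=\psi_u(\lambda x),\qquad F(\psi_s(y))=\psi_s(\mu y).$$

The first step, as in [O], is to select pieces of the two manifolds which meet exactly $d$ times. The second is to show that the equation for these intersections is a limit of the equations for returns to a small bidisc.

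**Lemma 4.2.** *There are Jordan domains $U,V$ containing $0$ such that $E(x,y)=\psi_u(x)-\psi_s(y)$ has exactly $d$ zeros in $\overline U\times\overline V$, all simple and all in $U\times V$.*

*Proof.* Let $Z$ be the zero set of $E$. Both coordinate projections are injective on $Z$. Writing $q=\psi_u(x_q)=\psi_s(y_q)$, we have the infinitely many simple zeros $(0,0)$ and $(\lambda^jx_q,\mu^jy_q)$, $j\in\mathbb Z$.

We check that $Z$ is discrete. At a non-isolated point of $Z$ the germs of the two curves coincide, so $Z$ is locally the graph of an analytic function. The non-isolated points therefore form the graph of an injective analytic function $h$ on an open set $\Omega\subset\mathbb C$. Simple zeros are isolated, so $0,x_q\notin\Omega$ and $h$ omits $0$. The graph is closed, so $h\to\infty$ at every point of $\partial\Omega$.

Thus $1/h$, extended by zero outside $\Omega$, is continuous on $\mathbb C$. It is entire by Radó's theorem: a continuous function which is analytic off its zero set is analytic [Ru, Chapter 12]. If $\Omega$ were nonempty, this function would be nonconstant, and would take each small nonzero value both near $0$ and near $x_q$. That contradicts the injectivity of $h$, so $Z$ is discrete.

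Choose $d$ simple zeros, including $(0,0)$, and a round disc $V$ containing their second coordinates. The first coordinates of the points of $Z\cap(\mathbb C\times\overline V)$ form a closed discrete set. Draw a simple polygonal arc through the $d$ chosen ones which avoids the others, and let $U$ be a thin Jordan neighborhood of it. **QED**

The mapping $\chi(u,v)=\psi_u(u)+\psi_s(v)$ is a chart near $0$, since $\psi_u'(0)$ and $\psi_s'(0)$ are independent eigenvectors. Put
$$\varphi_m(x,y)=\chi(\lambda^{-m}x,\ \mu^my).$$

**Lemma 4.3.** *As $m\to\infty$, uniformly on compact subsets of $\mathbb C^2$,*
$$F^m(\varphi_m(x,y))\to\psi_u(x)\qquad\text{and}\qquad F^{-m}(\varphi_m(x,y))\to\psi_s(y).$$

*Proof.* The germ $f=\chi^{-1}\circ F\circ\chi$ agrees with $(\lambda u,\mu v)$ on both axes. The difference is therefore divisible by $uv$:
$$f(u,v)=\bigl(\lambda u\,(1+v\,e_1(u,v)),\ \mu v\,(1+u\,e_2(u,v))\bigr),$$
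with $|e_1|,|e_2|\le C$ on a bidisc $\Delta=\{|u|,|v|\le\delta\}$. Shrink $\delta$ so that $\theta=|\mu|(1+C\delta)<1$.

Let $|x|\le\delta/2$, and let $|v|\le\delta$ be so small that $\varepsilon=e^{C|v|/(1-\theta)}-1\le1$. Set $(u_j,v_j)=f^j(\lambda^{-m}x,v)$. If the points before the $j$th lie in $\Delta$, then
$$|v_j|\le\theta^j|v|,\qquad |u_j-\lambda^{j-m}x|\le\varepsilon\,|\lambda^{j-m}x|,$$
the latter because $\prod_i(1+C\theta^i|v|)\le1+\varepsilon$. For $j\le m$ these bounds put $(u_j,v_j)$ in $\Delta$, so by induction they hold up to $j=m$. Hence
$$F^m\bigl(\chi(\lambda^{-m}x,v)\bigr)=\chi(u_m,v_m)\to\psi_u(x)\quad\text{as }v\to0,$$
uniformly in $m$ and in $|x|\le\delta/2$.

For $(x,y)$ in an arbitrary compact set, fix $l$ with $|\lambda^{-l}x|\le\delta/2$ on that set. Use the last formula with $m-l$, $\lambda^{-l}x$, $\mu^my$ in place of $m$, $x$, $v$, and then apply $F^l$. This gives the first limit. The second is the first for $F^{-1}$, with the coordinates exchanged. **QED**

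*Proof of Theorem 4.1.* For large $m$, $\varphi_m$ embeds a neighborhood of $\overline U\times\overline V$. Riemann mappings of $U$ and $V$ fixing $0$ extend homeomorphically to the closures, so $B=\varphi_m(U\times V)$ is an embedded bidisc centered at $p$. We keep the coordinates of $U\times V$, and use the notation of Section 1 for the mapping $F^{2m}$.

This mapping sends $\varphi_m(x,y)$ to $\varphi_m(x',y')$ if and only if
$$F^m(\varphi_m(x,y))-F^{-m}(\varphi_m(x',y'))=0.\tag{4.1}$$
By Lemma 4.3, the left side converges to $E(x,y')$, uniformly for $x,x'\in\overline U$ and $y,y'\in\overline V$.

Surround the $d$ zeros of Lemma 4.2 by small open balls with disjoint closures in $U\times V$. On the rest of $\overline U\times\overline V$, $E$ is bounded away from $0$. By Rouché's theorem, for large $m$ and every $(x',y)\in\overline U\times\overline V$, equation (4.1) has exactly one solution $(x,y')$ in each ball, and no others in $\overline U\times\overline V$.

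So $Q(\widehat W)\subset U\times V$, and $P$ takes every value exactly $d$ times. That is, $F^{2m}$ is quasi-Hénon-like of degree $d$. The preimages of the balls under $Q$ divide $W$ into $d$ disjoint nonempty open sets, so $W$ has exactly $d$ components by Lemma 1.3. By the implication (3) ⇒ (1) of Theorem 3.1, $F^{2m}$ is a complex horseshoe of degree $d$ on $B$. **QED**

## List of References

**[BPS]** Baladi, V., Pujals, E., and Sambarino, M., *Dynamical zeta functions for analytic surface diffeomorphisms with dominated splitting*, J. Inst. Math. Jussieu **4** (2005); arXiv:math/0307045.

**[BS]** Bedford, E., and Smillie, J., *A symbolic characterization of the horseshoe locus in the Hénon family*, Ergodic Theory Dynam. Systems **37** (2017); arXiv:1405.1643.

**[C]** Chirka, E., *Complex Analytic Sets*, Kluwer, 1989.

**[EH]** Earle, C., and Hamilton, R., *A fixed point theorem for holomorphic mappings*, Proc. Sympos. Pure Math. **16** (1970), pp. 61–65.

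**[HO]** Hubbard, J., and Oberste-Vorth, R., *Hénon mappings in the complex domain II: projective and inductive limits of polynomials*, in *Real and Complex Dynamical Systems*, Kluwer, 1995, pp. 89–132; arXiv:math/9401224.

**[IS]** Ishii, Y., and Smillie, J., *Homotopy shadowing*, Amer. J. Math. **132** (2010); arXiv:0804.4629.

**[MNTU]** Morosawa, S., Nishimura, Y., Taniguchi, M., and Ueda, T., *Holomorphic Dynamics*, Cambridge Univ. Press, 2000.

**[Mo]** Moser, J., *Stable and Random Motions in Dynamical Systems*, Princeton Univ. Press, 1973.

**[Mu]** Mummert, P., *Holomorphic shadowing for Hénon maps*, Nonlinearity **21** (2008).

**[O]** Oberste-Vorth, R., *Complex Horseshoes and the Dynamics of Mappings of Two Complex Variables*, thesis, Cornell University, 1987; arXiv:math/0507073.

**[R]** Rugh, H. H., *The correlation spectrum for hyperbolic analytic maps*, Nonlinearity **5** (1992), pp. 1237–1263.

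**[Ru]** Rudin, W., *Real and Complex Analysis*, 3rd ed., McGraw-Hill, 1987.

**[S]** Smale, S., *Diffeomorphisms with many periodic points*, in *Differential and Combinatorial Topology*, Princeton Univ. Press, 1965, pp. 63–80.

**[Sh]** Shilnikov, L. P., *On a Poincaré–Birkhoff problem*, Math. USSR Sbornik **3** (1967), pp. 353–371.

**[SM]** Sterling, D., and Meiss, J., *Computing periodic orbits using the anti-integrable limit*, Phys. Lett. A **241** (1998), pp. 46–52.
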